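\documentclass{amsproc}

\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Row}{\operatorname{Row}}

\title[Gog, Magog, and resonance]
{Gog and Magog triangles, and resonance with frequency $3n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We attach binary words of length $3n-2$ to Alternating Sign Matrices and to Totally Symmetric Self-Complementary Plane Partitions of size $n$, and show that superpromotion and rowmotion, respectively, rotate them. This solves two problems of Dilks, Pechenik and Striker. We also prove that $3n-2$ steps of superpromotion restore the four frozen corners of any alternating sign matrix, so that the length of every orbit has a common factor with $3n-2$.
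\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two cyclic actions}

Alternating sign matrices (ASMs) and Totally Symmetric Self-Complementary Plane Partitions (TSSCPPs) of size $n$ are both counted by
\begin{equation}
A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!},
\end{equation}
see \cite{bressoud}. Each family is the set of order ideals of a tetrahedral poset \cite{LS,striker}. Striker and Williams \cite{SW} studied an action on each of them, \emph{superpromotion} on ASMs and \emph{rowmotion} on TSSCPPs, and found that the empty ideal has an orbit of length $3n-2$ in both cases. In general $3n-2$ is not the order of these actions. Superpromotion has orbits of length $57$ for $n=7$, and rowmotion has orbits of lengths $26$ and $39$ for $n=5$. These lengths are nevertheless multiples of $3n-2$.

Dilks, Pechenik and Striker \cite{DPS} introduced the notion of \emph{resonance} for this kind of behaviour. An action resonates with frequency $\omega$ if it projects onto a non trivial action of the cyclic group of order $\omega$. They proved that rowmotion on plane partitions in an $a\times b\times c$ box resonates with frequency $a+b+c-1$, by exhibiting a binary word which rotates. They then asked for natural maps showing that superpromotion on ASMs and rowmotion on TSSCPPs resonate with frequency $3n-2$. For the box more has been proved since. Pechenik \cite{pechenik} showed that the frame of the associated increasing tableau is periodic, and Patrias and Pechenik \cite{PP} proved the conjecture of Cameron and Fon-der-Flaass \cite{CF} on the divisibility of orbit lengths. The theory of \cite{DPS} was extended to other posets in \cite{DSV}. As far as we know, both problems with frequency $3n-2$ have remained open.

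In this paper we solve these two problems. For ASMs we also obtain the analogues of the results of \cite{pechenik} and \cite{PP}.

Our starting point is the idea of Cheballah and Biane \cite{CB}. They regard Gog and Magog triangles, which encode ASMs and TSSCPPs, as Gelfand-Tsetlin patterns, and apply the Sch\"utzenberger involution, which is a product of local moves. An outer diagonal of the result is then given by an optimum over paths, or equivalently by longest increasing subsequences. We write the two actions as products of local moves on these same triangles, and follow such subsequences in time. For increasing tableaux, the invariance of longest increasing subsequences is due to Thomas and Yong \cite{TY}, and it is the tool used in \cite{pechenik}. The actions studied here do not preserve them. For Gog triangles we replace them by walks which may go both up and down.

The paper is organized as follows.

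Section 2 describes the two actions on Gog and Magog triangles and states the results. Section 3 proves that the words rotate. In section 4 we compute the leftmost diagonal of a Gog triangle after $n-1$ steps, and deduce that the frozen corners are periodic.

\section{Gog and Magog triangles and their dynamics}

Throughout the paper $n\geq 2$.

\subsection{Gelfand-Tsetlin}

\begin{definition}
A Gelfand-Tsetlin triangle of size $n$ is an array $X=(X_{i,j})_{n\geq i\geq j\geq 1}$ of positive integers with $X_{i+1,j}\leq X_{i,j}\leq X_{i+1,j+1}$. It is a Gog triangle if its rows are strictly increasing and $X_{n,j}=j$ for all $j$. It is a Magog triangle if $X_{i,i}\leq i$ for all $i$.
\end{definition}

We draw row $n$ at the top. Row $i$ of a Gog triangle lists the columns in which the $i$ bottom rows of the corresponding ASM sum to $1$. Magog triangles are in bijection with TSSCPPs \cite{bressoud}.

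If all entries but one of a Gog or Magog triangle are fixed, the possible values of the remaining entry form an interval. Our local move shifts the entry cyclically in this interval. Moves of this kind are called \emph{whirls} in \cite{JPR}.

Recall that \emph{toggling} an element of a poset adds it to an order ideal, or removes it, when the result is an ideal, and does nothing otherwise. Two toggles commute unless one element covers the other.

\subsection{Gog}

\subsubsection{The map $P$}

\begin{definition}
Let $X$ be a Gog triangle. Visit its entries below the top row, in any order in which $(i,j)$ comes before $(i-1,j)$, $(i+1,j+1)$ and $(i,j+1)$. Decrease the visited entry by $1$ if the result is a Gog triangle, and otherwise give it the largest possible value. The final triangle is $PX$.
\end{definition}

The result does not depend on the order, and $P$ is a bijection. Here are $X$, $PX$, $P^2X$ and $P^3X$ in an example, with the top row $1\,2\,3\,4$ omitted:
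\begin{equation}\label{example}
\begin{smallmatrix}1&&2&&4\\&2&&3&\\&&2&&\end{smallmatrix}\qquad
\begin{smallmatrix}1&&3&&4\\&1&&4&\\&&1&&\end{smallmatrix}\qquad
\begin{smallmatrix}1&&2&&4\\&1&&4&\\&&4&&\end{smallmatrix}\qquad
\begin{smallmatrix}1&&3&&4\\&2&&3&\\&&3&&\end{smallmatrix}
\end{equation}
The reflection $\tilde X_{i,j}=n+1-X_{i,i+1-j}$ reverses both the order of the visits and the direction of the moves. Hence it conjugates $P$ to $P^{-1}$.

\subsubsection{Superpromotion}\label{spro}
Let $\mathbf A_n$ be the set of quadruples $(a,b,c,d)$ of nonnegative integers with sum $n-2$. An element covers those obtained by transferring one unit from $b$ or $c$ to $a$ or $d$. To a Gog triangle $X$ we associate the set of $(a,b,c,d)$ such that
\begin{equation}\label{dictionary}
X_{a+b+1,\,a+1}\geq a+c+2 .
\end{equation}
The four types of covers express the inequalities defining Gog triangles, so this is a bijection onto the order ideals of $\mathbf A_n$. The move at one entry is the product of the toggles of the corresponding elements, taken with $c$ increasing.

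Each layer $b=\text{const}$ is a root poset of type $A$. Visit the SW-NE diagonals of $X$ from left to right. Then $P$ toggles the layers one after the other, each from one side to the other. In other words it applies promotion to the successive layers, and this is the superpromotion of \cite{SW}. The other possible choices of layers, sides and order give conjugates of $P$ or $P^{-1}$ by the symmetries $a\leftrightarrow d$ and $b\leftrightarrow c$, so they do not affect our results.

\begin{definition}
The boundary of $\mathbf A_n$ is the set of quadruples with a zero coordinate. The frame of a Gog triangle is the intersection of its ideal with the boundary.
\end{definition}

Thus the frame records the leftmost and rightmost diagonals of $X$, and the positions of the entries equal to their lower bound $j$ or to their upper bound $n-i+j$. For the ASM, it records the four \emph{frozen corners}, that is, the largest Young diagram of zeros at each corner.

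\subsubsection{The word of a Gog triangle}
Write $\delta_b(j)=X_{b+j,j}$, $1\leq j\leq n-b$, for the SW-NE diagonals. For $1\leq v\leq n$ and $1\leq b\leq n-1$ consider the following conditions.

\medskip

$C_v$: the value $v$ occurs in every row of $X$.

$D_b$: $\delta_b(1)=1$, and $\delta_b(j)<\delta_{b-1}(j)$ and $\delta_b(j+1)\leq\delta_{b-1}(j)$ whenever these entries are defined.

$\tilde D_b$: the reflected triangle $\tilde X$ satisfies $D_b$.

\begin{definition}
The word of a Gog triangle is the binary word of length $3n-2$ recording which of the conditions
$$C_n,\ldots,C_1,\ D_1,\ldots,D_{n-1},\ \tilde D_{n-1},\ldots,\tilde D_1$$
it satisfies.
\end{definition}

The first two triangles in (\ref{example}) have words $0010000010$ and $0001000001$.

\subsection{Magog}

\subsubsection{The map $W$}

\begin{definition}
Let $M$ be a Magog triangle. Visit its entries in any order in which $(i,j)$ comes before $(i+1,j)$ and $(i-1,j-1)$. Increase the visited entry by $1$ if the result is a Magog triangle, and otherwise give it the smallest possible value. The final triangle is $WM$.
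\end{definition}

\subsubsection{Rowmotion}
Let $\mathbf T_n$ be the set of triples $(i,j,v)$ with $2\leq v\leq j\leq i\leq n$, where $(i,j,v)$ covers $(i-1,j,v)$, $(i+1,j+1,v)$ and $(i,j,v-1)$. The map $M\mapsto\{(i,j,v):M_{i,j}\geq v\}$ identifies Magog triangles with the order ideals of $\mathbf T_n$. Rowmotion, denoted $\Row$, toggles each element once, from the top of the poset to the bottom \cite{CF,SW}. The following lemma is an instance of recombination \cite{EP,DPS}.

\begin{lemma}\label{recomb}
The map $\Theta(I)=\{(i,j,v):(i,j,v)\in\Row^v(I)\}$ is a bijection on the order ideals of $\mathbf T_n$, and $W\Theta=\Theta\Row^{-1}$.
\end{lemma}

\begin{proof}
The map $\Row^{-1}$ toggles $(i,j,v)$ after the three elements it covers. The map $W$ toggles it after $(i-1,j,v)$ and $(i+1,j+1,v)$, but before $(i,j,v-1)$. Follow $I$ under all powers of $\Row^{-1}$, and move the toggle of $(i,j,v)$ made during step $t$ to step $t+v$. The relative order of toggles of adjacent elements is preserved, provided that within each new step we use the order of $W$. We obtain the evolution of $\Theta(I)$ under $W$. The opposite regrouping gives the inverse of $\Theta$.
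\end{proof}

\subsubsection{The word of a Magog triangle}
Associate to $M$ the symmetric $n\times n$ array
$$S(r,m)=S(m,r)=n+r+m-M_{n+r-m,\,n+1-m},\qquad 1\leq r\leq m\leq n.$$
The arrays obtained are exactly the symmetric integer arrays with strictly increasing rows and columns such that
$$S(r,n)=2n+r-1,\qquad S(1,m)\geq 2m.$$
A cell $(r,m)$ is \emph{inner} if $r,m\leq n-1$. Inner entries are at most $3n-3$. An inner cell $(1,m)$ or $(m,1)$ is a \emph{contact} if its entry is $2m$.

Let $E_0$ be the condition that $S$ has no contact. For $1\leq v\leq 3n-3$, let $E_v$ be the conjunction of the following conditions.

\medskip

$(a)$ No inner entry equals $v$.

$(b)$ If $v\leq 2n-2$, then for $1\leq m\leq\min(v,n-1)$ the value $v+m$ occurs in an inner cell of column $m$.

$(c)$ If $v\leq n-1$, then $S(r+1,v)\leq S(r,v+1)$ for $1\leq r\leq n-1$.

\begin{definition}
The word of a Magog triangle is the binary word of length $3n-2$ recording which of the conditions $E_0,E_{3n-3},E_{3n-4},\ldots,E_1$ it satisfies.
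\end{definition}

For $n=3$, the triple $S(1,1),S(1,2),S(2,2)$ evolves under $W$ as
$$456\to345\to246\to356\to245\to346\to256\to456,$$
and the word of the first triangle is $1000100$.

\subsection{The results}

\begin{theorem}\label{resonance}
The word of $PX$ is the word of $X$ shifted cyclically one place to the right. The same holds for the words of $WM$ and $M$. Hence superpromotion on ASMs and rowmotion on TSSCPPs of size $n$ resonate with frequency $3n-2$.
\end{theorem}

For rowmotion, the projection sends $I$ to the word of $\Theta(I)$, which $\Row$ shifts to the left by Lemma \ref{recomb}.

\begin{theorem}\label{diagonal}
For every Gog triangle $X$ of size $n$ and $1\leq k<v\leq n$,
$$X_{k,k}\geq v\quad\Longleftrightarrow\quad (P^{n-1}X)_{n+1-v,\,1}\leq k .$$
\end{theorem}

In terms of ASMs, $n-1$ steps carry the frozen corner at the bottom right, turned by a quarter turn, to the bottom left. In (\ref{example}), the rightmost diagonal $2,3,4$ of $X$ determines in this way the leftmost diagonal $3,2,1$ of $P^3X$.

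\begin{theorem}\label{frame}
For every Gog triangle $X$ of size $n$, the triangles $X$ and $P^{3n-2}X$ have the same frame.
\end{theorem}

\section{Rotation of the words}

We use repeatedly the following remark. If a bijection maps a finite set $\mathcal E$ into a set $\mathcal F$, then $|\mathcal E|\leq|\mathcal F|$, and if the sizes agree it maps $\mathcal E$ onto $\mathcal F$.

\subsection{Gog triangles}
Write $X'=PX$. It is convenient to put $D_0=C_1$ and $\tilde D_0=C_n$. These two conditions say that $X_{1,1}=1$ and $X_{1,1}=n$ respectively.

\begin{lemma}\label{lemC}
Let $v\geq2$. If $X$ satisfies $C_v$, then $X'$ satisfies $C_{v-1}$.
\end{lemma}

\begin{proof}
An entry smaller than $v$ remains smaller than $v$, because it is visited before the entry $v$ of its row. We show, by induction along the order of the visits, that if $X_{i,j}=v$ then $X'_{i,j}=v-1$ or $X'_{i,j-1}=v-1$. This holds in the top row.

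If the entry $(i,j)$ is not decreased, then $X'_{i,j-1}=v-1$, or $X'_{i+1,j}=v$, or $X'_{i-1,j-1}=v$. In the last two cases the entry in question was already $v$ in $X$, by our first observation, and was not decreased. By induction its left neighbour equals $v-1$ in $X'$. This neighbour is a lower bound for $X'_{i,j-1}$, and $X'_{i,j-1}<v$. So $X'_{i,j-1}=v-1$.
\end{proof}

\begin{lemma}\label{lemD}
Let $0\leq b\leq n-2$. If $X$ satisfies $D_b$, then $X'$ satisfies $D_{b+1}$.
\end{lemma}

\begin{proof}
Visit the SW-NE diagonals from left to right, and let $\delta'_b$ denote the diagonals of $X'$. The entry $\delta_b(1)=1$ cannot be decreased. It is raised to
$$\min\big(\delta_b(2),\ \delta_{b-1}(1),\ \delta_{b-1}(2)-1\big),$$
where the last two terms are absent if $b=0$. By $D_b$ this is $\delta_b(2)$. Then $\delta_b(2)$ cannot be decreased either. Continuing, we get $\delta'_b(j)=\delta_b(j+1)$ for $j<n-b$.

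The diagonal $b+1$ was treated while $\delta_b$ was still in place. Therefore $\delta'_{b+1}(1)\leq\delta_b(1)=1$, and
$$\delta'_{b+1}(j)<\delta_b(j+1)=\delta'_b(j),\qquad \delta'_{b+1}(j+1)\leq\delta_b(j+1)=\delta'_b(j).\qedhere$$
\end{proof}

The condition $D_{n-1}$ says that $X_{n-1,1}=2$. In that case $X_{i,j}>j$ for all $i<n$, and $P$ decreases each of these entries by $1$. So $X'_{n-1,n-1}=n-1$, which is $\tilde D_{n-1}$.

Each of $C_n$, $C_1$, $D_{n-1}$ and $\tilde D_{n-1}$ says that the ASM has a $1$ in a given corner, so each holds for $A_{n-1}$ triangles. It follows that all the implications just proved are equivalences. Finally, reflection turns Lemma \ref{lemD} into the statement that $X$ satisfies $\tilde D_{b+1}$ if and only if $X'$ satisfies $\tilde D_b$. Since $\tilde D_0=C_n$, the cycle closes up, and the word of a Gog triangle rotates.

\subsection{Magog triangles}

\subsubsection{One step}
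Let $S$ be the array of $M$, and let $S'$ be the array of $WM$ with $1$ added to every entry. Call an inner cell $(r,m)$ \emph{blocked} if it is a contact of $S$, or if $S(r,m)$ equals $S'(r-1,m)$ or $S'(r,m-1)$. The definition of $W$ becomes
\begin{equation}\label{slide}
S'(r,m)=\begin{cases}\min\big(S(r+1,m),S(r,m+1)\big)&\text{if $(r,m)$ is blocked,}\\ S(r,m)&\text{otherwise.}\end{cases}
\end{equation}
In both cases $S'(r,m)\leq\min(S(r+1,m),S(r,m+1))$.

\begin{prop}\label{propE}
If $M$ satisfies $E_v$ then $WM$ satisfies $E_{v-1}$, with indices taken modulo $3n-2$.
\end{prop}

\begin{proof}
If $S$ has no contact, then by induction no cell is blocked. All inner entries decrease, so $WM$ satisfies $E_{3n-3}$. Now let $v\geq1$. We check the three conditions in turn when $v\geq2$, and the last step also treats $v=1$.

\medskip

$(a)$ For $r\leq n-2$ we have $S(r+1,n-1)\leq 2n+r-1=S(r,n)$. So, by (\ref{slide}), every inner entry of $S'$ is an inner entry of $S$ or equals $3n-2$. Hence $v$ is not an inner entry of $S'$.

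\medskip

$(b)$ There is nothing to prove if $v>2n-1$. If $v=2n-1$, the array of $WM$ has no inner entry $2n-2$, so its entry $(n-1,1)$ is at least $2n-1$. Its entry $(n-1,m)$ is at most $2n-2+m$, and rows increase strictly. So equality holds for all $m\leq n-1$, as required.

Let $2\leq v\leq 2n-2$. We show by induction on $m\leq\min(v-1,n-1)$ that $v+m$ occurs in an inner cell of column $m$ of $S'$. Let $S(r,m)=v+m$. We are done if $(r,m)$ is not blocked, or if $S'(r-1,m)=v+m$. Two possibilities remain.

Suppose that $S'(r,m-1)=v+m$. By induction $v+m-1$ occurs in column $m-1$ of $S'$, necessarily in row $r-1$. Then
$$v+m-1<S'(r-1,m)\leq S(r,m)=v+m,$$
so $S'(r-1,m)=v+m$.

Suppose that $(r,m)$ is a contact. Since $v+m>2m$, we must have $m=1$, $r\geq2$ and $v+1=2r$. Then $S(r-1,1)$ is at least $v-1$, less than $v+1$, and different from $v$. So it equals $v-1$, and $(r-1,1)$ is a contact. The inner entry $S(r-1,2)$ exceeds $v-1$ and differs from $v$. Hence (\ref{slide}) gives $S'(r-1,1)=v+1$.

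\medskip

$(c)$ The inequalities in $(c)$ always hold for the index $n-1$, so we may assume $v\leq n-1$. By $(b)$ the value $2v$ occurs in column $v$ of $S$, so $(1,v)$ is a contact. By $(c)$ and (\ref{slide}) we get $S'(1,v)=S(2,v)$. Thus $(2,v)$ is blocked, and so on down the column:
$$S'(r,v)=S(r+1,v),\qquad 1\leq r\leq n-1 .$$
If $v\geq 2$, this gives $S'(r+1,v-1)\leq S(r+1,v)=S'(r,v)$. For $r=n-1$ both sides equal $2n+v-1$. These are the inequalities required for $E_{v-1}$. If $v=1$, it gives $S'(r,1)\geq 2r+2$, so the array of $WM$ has no contact.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{resonance}}
The implications of Proposition \ref{propE} form a cycle. So the conditions $E_v$ all hold for the same number of triangles, and the implications are equivalences. Thus the word of a Magog triangle rotates.

It remains to see that the rotation is non trivial. The Gog triangle $X_{i,j}=j$ satisfies only $C_1$ and $\tilde D_{n-1}$. The Magog triangle $M_{i,j}=1$ satisfies only $E_0$ and $E_n$. In both words the two letters $1$ cut the cycle into arcs of lengths $n$ and $2n-2$. Hence these words are not constant, and for $n\geq3$ they have $3n-2$ distinct rotations. \qed

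\section{The frame of a Gog triangle}

\subsection{Tableaux}
Associate to a Gog triangle $X$ the shifted tableau
$$T(j,h)=X_{n+j-h,\,j}+j+h,\qquad 1\leq j\leq h\leq n .$$
Its first row comes from the leftmost diagonal of $X$, and its last column from the rightmost diagonal. The Gog conditions say that rows and columns increase strictly, and that
$$T(j,j)=3j,\qquad T(j+1,h+1)\geq T(j,h)+3.$$
The map $P$ may visit the rows of $T$ from the first to the last, each from left to right.

Let $T'$ be the tableau of $PX$ with $1$ added to every entry. All intermediate triangles are Gog triangles, so
\begin{equation}\label{mixed}
T(j,h)\geq\max\big(T'(j,h-1),\ T'(j-1,h),\ T'(j-1,h-1)+2\big),
\end{equation}
where undefined terms are omitted. If $j<h$ and the inequality is strict, then the entry is decreased by $P$, which means that $T'(j,h)=T(j,h)$.

\subsection{Walks}

\begin{definition}
Let $w$ be a word in the integers. A $w$-walk is a walk on $\mathbb Z$ with steps $\pm1$, some of which are marked, such that the endpoints of the marked steps form a subsequence of $w$. A marked step costs $-1$ and an unmarked step costs $1$. We denote by $d_w(p,q)$ the least cost of a $w$-walk from $p$ to $q$.
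\end{definition}

We say that a marked step \emph{marks} the corresponding letter of $w$. The cost of a walk is its length minus twice its number of marks. We shall use three immediate facts.
\begin{itemize}
\item Inserting a letter in $w$ does not increase $d_w$.
\item One has $d_{ww'}(p,q)=\min_y\big(d_w(p,y)+d_{w'}(y,q)\big)$. So an inequality between the functions $d$ of two words persists when they are put in the same context.
\item A closed piece of a walk with only one mark has nonnegative cost, and can be removed.
\end{itemize}

For $1\leq J\leq n$, let $w_J(T)$ be the word obtained by reading the rows $J,J-1,\ldots,1$ of $T$ in this order, each from column $J$ to column $n$. The next statement plays the role of the path formula \cite[Lemma 1]{CB}.

\begin{prop}\label{key}
For $2\leq J\leq n$ and every integer $q$,
$$d_{w_{J-1}(T')}(3J-2,q)\leq d_{w_J(T)}(3J,q).$$
\end{prop}

\subsubsection{Two rows}
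In the next two lemmas, $m<k\leq n$, and $\alpha=\alpha_m\cdots\alpha_n$ is a strictly increasing word. We are also given integers $x=\beta_k<\beta_{k+1}<\cdots<\beta_n$ such that
\begin{equation}\label{tworows}
\alpha_r\leq\beta_r,\qquad \alpha_{r-1}+2\leq\beta_r\qquad(k\leq r\leq n).
\end{equation}

\begin{lemma}\label{tail}
Suppose there is a $\beta_{k+1}\cdots\beta_n\alpha$-walk of cost $K$ from $x$ to $q$. Then one of the following holds.

$(i)$ There is an $\alpha_{k+1}\cdots\alpha_n$-walk from $\alpha_k$ to $q$ of cost at most $K+x-\alpha_k$.

$(ii)$ For some $g<k$, there is an $\alpha_{g+1}\cdots\alpha_n$-walk from $\alpha_g$ to $q$ of cost at most $K-(x-\alpha_g-2)$.
\end{lemma}

\begin{proof}
Let $\beta_j$ be the last letter $\beta$ which is marked, with $j=k$ if there is none. Up to this point the walk costs at least $\beta_j-x-2(j-k)$. Let $\alpha_g$ be the first letter of $\alpha$ which is marked.

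Suppose that $g>j$, or that no letter of $\alpha$ is marked. Go straight up from $\alpha_k$ to $\beta_j$, marking $\alpha_{k+1},\ldots,\alpha_j$, at cost $\beta_j-\alpha_k-2(j-k)$. Then follow the given walk. This proves $(i)$.

Suppose that $k\leq g\leq j$, and let $N\geq1$ be the number of steps from $\beta_j$ to the mark $\alpha_g$. We have
$$N+\beta_j-\alpha_g\geq2(j-g+1).$$
Indeed, if $g<j$ then $N\geq\beta_j-\alpha_g\geq j-g+1$ by (\ref{tworows}). If $g=j$ then either $\alpha_j<\beta_j$ or $N\geq2$. So the cost up to and including the mark $\alpha_g$ is at least
$$\beta_j-x-2(j-k)+N-2\geq\alpha_g-x-2(g-k).$$
Going straight up from $\alpha_k$ to $\alpha_g$, and marking $\alpha_{k+1},\ldots,\alpha_g$, costs $\alpha_g-\alpha_k-2(g-k)$. This again proves $(i)$.

Suppose that $g<k$. Since $\beta_j-x\geq j-k$, the cost up to and including the mark $\alpha_g$ is at least
$$\beta_j-x-2(j-k)+\beta_j-\alpha_g-2\geq x-\alpha_g-2 .$$
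This proves $(ii)$.
\end{proof}

\begin{lemma}\label{delete}
Let $\beta=\beta_m\cdots\beta_n$, where $\beta_m<\cdots<\beta_{k-1}$ and $\alpha_{k-1}<\beta_{k-1}$. Assume that
$$x=\max(\beta_{k-1},\ \alpha_k,\ \alpha_{k-1}+2),$$
and let $\hat\beta$ be $\beta$ with the letter $\beta_k$ deleted. Then $d_{\hat\beta\alpha}\leq d_{\beta\alpha}$.
\end{lemma}

\begin{proof}
If $\beta_{k-1}=x$, a walk marking both $\beta_{k-1}$ and $\beta_k$ contains a closed piece with one mark, and the result follows. So assume $\beta_{k-1}<x$. Then either $\alpha_k=x$, or
\begin{equation}\label{square}
\alpha_{k-1}=x-2,\qquad \alpha_k=\beta_{k-1}=x-1 .
\end{equation}
Take a $\beta\alpha$-walk of least cost between two given points, and suppose that it marks $\beta_k$, by a step from $y=x\pm1$ to $x$. If there is an earlier mark, the walk comes straight up from it, and $y=x-1$. So the letter $\beta_{k-1}$ is still available when $y=x+1$. We keep the walk up to $y$, and apply Lemma \ref{tail} to the part after $x$.

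In case $(i)$ we must go from $y$ to $\alpha_k$ at cost $-1-(x-\alpha_k)$. If $\alpha_k=x$, use the same step and let it mark $\alpha_k$. Otherwise (\ref{square}) holds, and the required cost is $-2$. From $y=x-1$, go to $x-2$ and back to $x-1$, marking $\alpha_{k-1}$ and $\alpha_k$. From $y=x+1$, first go down to $x-1$, marking $\beta_{k-1}$, at total cost $0$, and then do the same.

In case $(ii)$ we must go from $y$ to $\alpha_g$ at cost $x-\alpha_g-3$. Note that $\alpha_g<\beta_{k-1}<x$. From $y=x-1$, go straight down and mark $\alpha_g$. From $y=x+1$, go straight down and mark both $\beta_{k-1}$ and $\alpha_g$.

In every case we obtain a $\hat\beta\alpha$-walk whose cost is not larger.
\end{proof}

\subsubsection{Proof of Proposition \ref{key}}
We transform the word $w_J(T)$ without increasing the function $d$. Treat the rows $j=1,\ldots,J-1$ in this order. First insert $T'(j,J-1)$ at the beginning of row $j$. Then, for $h=J,\ldots,n$, replace $T(j,h)$ by $T'(j,h)$.

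If these two numbers differ, equality holds in (\ref{mixed}). We claim that $T(j,h)$ can then be deleted, after which we insert $T'(j,h)$. If $j=1$, the letter is equal to the one before it. If $j\geq2$, apply Lemma \ref{delete} with $m=J-1$ and $k=h$. Here $\beta$ is the current state of row $j$, and $\alpha$ is row $j-1$ of $T'$, which follows it in the word. The hypotheses hold by (\ref{mixed}), and because the rows and columns of $T'$ increase strictly.

At the end we have the word $\beta\,w_{J-1}(T')$, where $\beta=\beta_J\cdots\beta_n$ is row $J$ of $T$. The word $w_{J-1}(T')$ begins with row $J-1$ of $T'$, which we call $\alpha=\alpha_{J-1}\cdots\alpha_n$. Put $x=\beta_J=3J$, so that $\alpha_{J-1}=x-2$. It remains to prove that
$$d_\alpha(x-2,y)\leq d_{\beta\alpha}(x,y)\qquad\text{for all }y.$$
A walk starting at $x$ gains nothing by marking $\beta_J$. So we may apply Lemma \ref{tail} with $k=J$, and (\ref{tworows}) holds by (\ref{mixed}). In case $(i)$, go up from $x-2$ to $\alpha_J$ and mark it, at cost $\alpha_J-x$, then follow the walk given by the lemma. In case $(ii)$ we have $g=J-1$, and the lemma directly gives a walk from $x-2$ whose cost is not larger. \qed

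\subsubsection{Proof of Theorem \ref{diagonal}}
Assume that $X_{k,k}\geq v$, and put $q=n+k+v$. The word $w_n(T)$ is the last column of $T$, read upwards, and $T(k,n)\geq q$. Go straight down from $3n$ to $q$, marking $T(n-1,n),\ldots,T(k,n)$. This gives
$$d_{w_n(T)}(3n,q)\leq 3n-q-2(n-k)=k-v .$$
Let $U$ be the tableau of $Y=P^{n-1}X$. Apply Proposition \ref{key} for $J=n,\ldots,2$ to $X,PX,\ldots,P^{n-2}X$, subtracting $1$ from all the letters after each step. We obtain
$$d_{w_1(U)}(3,k+v+1)\leq k-v .$$

The word $w_1(U)$ is the first row of $U$. It is strictly increasing and begins with $3$. Let $s$ be the number of its letters in the interval $[4,k+v+1]$. Marking the letter $3$ gains nothing, and marking $e$ letters larger than $k+v+1$ requires at least $2e$ additional steps. Therefore
$$d_{w_1(U)}(3,k+v+1)\geq k+v-2-2s,$$
and so $s\geq v-1$. This means that $U(1,v)\leq k+v+1$, that is, $Y_{n+1-v,1}\leq k$.

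For the converse, note that
$$\sigma(a,b,c,d)=(b,d,a,c)$$
is an order reversing bijection of $\mathbf A_n$. So sending an ideal $I$ to the complement of $\sigma(I)$ is a bijection on ideals. By (\ref{dictionary}), the element $p=(k-1,0,v-k-1,n-v)$ stands for the inequality $X_{k,k}\geq v$, and $\sigma(p)$ stands for $X_{n+1-v,1}\geq k+1$. Hence the two conditions in the theorem hold for the same number of triangles, and the implication is an equivalence. \qed

\subsection{The four faces}
Theorem \ref{diagonal} relates the faces $b=0$ and $a=0$ of $\mathbf A_n$. We reach the two other faces by a symmetry which acts on both space and time.

\subsubsection{Histories}
The \emph{history} of $X$ is the function $x$ on $\mathbf A_n\times\mathbb Z$ such that $x(p,t)$ is $1$ if $p$ belongs to the ideal of $P^tX$, and $0$ otherwise. In the coordinates $(a,b,c,d;t)$, put
$$\begin{array}{ll}
e_1=(0,-1,0,1;0),&\quad e_2=(0,0,1,-1;0),\\
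e_3=(1,0,-1,0;0),&\quad e_4=(-1,1,0,0;1).
\end{array}$$
Their sum $\tau=(0,0,0,0;1)$ is one step in time.

Let $Q=(p,t)$. By the order of the visits in $P$, the toggle which leads from $x(Q)$ to $x(Q+\tau)$ sees the elements covered by $p$ at the \emph{lower} points
$$Q+e_1,\quad Q+e_3,\quad Q+\tau-e_2,\quad Q+\tau-e_4 .$$
It sees the elements covering $p$ at the \emph{upper} points
$$Q+e_2,\quad Q+e_4,\quad Q+\tau-e_1,\quad Q+\tau-e_3 .$$
Points outside $\mathbf A_n\times\mathbb Z$ are ignored. Thus a function $x$ with values in $\{0,1\}$ is a history if and only if, for every $Q$,
\begin{itemize}
\item $x(Q)$ and $x(Q+\tau)$ are at most the values at the lower points, and at least the values at the upper points;
\item $x(Q+\tau)\neq x(Q)$ exactly when $x$ is $1$ at all lower points and $0$ at all upper points.
\end{itemize}

Define
$$\Gamma(a,b,c,d;t)=(b,d,a,c;\ t-b+n-1).$$

\begin{lemma}\label{glide}
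If $x$ is a history, then so is $1-x\circ\Gamma$. The map $\Gamma^4$ is the translation by $(3n-2)\tau$.
\end{lemma}

\begin{proof}
The linear part of $\Gamma$ sends $e_1,e_2,e_3,e_4$ to $e_4,e_1,e_2,e_3$. So it fixes $\tau$ and exchanges lower and upper points. The two conditions above are invariant under this exchange combined with $x\mapsto1-x$.

Next, $\sigma^4$ is the identity, and four applications of $\Gamma$ increase $t$ by
$$4(n-1)-(b+d+c+a)=3n-2.\qedhere$$
\end{proof}

\subsubsection{Proof of Theorem \ref{frame}}
Theorem \ref{diagonal} says that every history satisfies
\begin{equation}\label{flip}
x(\Gamma Q)=1-x(Q)
\end{equation}
at all points $Q$ of the face $b=0$. If (\ref{flip}) holds at $Q$ for all histories, apply it to the history $1-x\circ\Gamma$. We find that it also holds at $\Gamma Q$.

Now $\Gamma$ maps the face $b=0$ onto the face $a=0$, that one onto $c=0$, and that one onto $d=0$. Hence (\ref{flip}) holds on the whole boundary. Applying it four times gives $x(Q+(3n-2)\tau)=x(Q)$ for every boundary point $Q$. \qed

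\subsection{Some consequences}

\subsubsection{Lengths of the orbits}
The following is the analogue for ASMs of the theorem of Patrias and Pechenik.

\begin{cor}
The length of every superpromotion orbit of ASMs of size $n$ has a common factor with $3n-2$. If $3n-2$ is prime, it divides the length of every orbit.
\end{cor}

\begin{proof}
The entry $X_{1,1}$ is determined by the frame. Along an orbit of length $N$ it is therefore periodic with period $\gcd(N,3n-2)$. But it changes at every step: when it is visited, its interval of possible values is bounded by the two entries of row $2$, which are distinct. So this period is not $1$.
\end{proof}

For $n\leq5$ every element of $\mathbf A_n$ lies on the boundary, so Theorem \ref{frame} explains why $P^{3n-2}$ is the identity in these sizes.

\subsubsection{A statistic}
By (\ref{flip}), for a boundary element $p$ the frequencies with which $p$ and $\sigma(p)$ belong to the ideal along an orbit add up to $1$. Since $\sigma$ permutes the boundary, we obtain the following.

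\begin{cor}
On every superpromotion orbit, the average size of the frame is half the size of the boundary of $\mathbf A_n$.
\end{cor}

\begin{remark}
Theorem \ref{frame} has no direct analogue for Magog triangles. Every element of $\mathbf T_5$ lies on a face of the tetrahedron, yet rowmotion has orbits of lengths $26$ and $39$ \cite{SW}. The word of a Magog triangle can be identically zero, and we do not prove that every rowmotion orbit has a length with a factor in common with $3n-2$.
\end{remark}

\end{document}
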